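# Wyser's rule for $(p,q)$-pairs by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wyser's rule computes the Schubert structure constants $c_{u,v}^w$ of the flag variety when $(u,v)$ is a $(p,q)$-pair. Its known proofs use the orbits of a spherical subgroup and Brion's formula for their classes. We give a short elementary proof. We encode $u,v,w$ as the three rows of an array and apply Knutson's descent-cycling moves, which change neither side of the rule. An induction on the number of columns shows that we can reach either a sorted array, where both sides are $1$, or an array where both sides are visibly $0$.

## 1. Introduction

### 1.1. The theorem

Let $\sigma_w\in H^{2\ell(w)}(Fl(\mathbb C^n))$ be the Schubert class of $w\in S_n$, and write $\sigma_u\sigma_v=\sum_w c_{u,v}^w\sigma_w$. Let $s_i$ be the transposition $(i,i+1)$ and $w_0$ the longest permutation.

A *$k$-shuffle*, or inverse Grassmannian permutation, is a permutation whose one-line notation is a shuffle of $1,\dots,k$ and $k+1,\dots,n$. For $p+q=n$, a *$(p,q)$-pair* $(u,v)$ consists of a $q$-shuffle $u$ and a $p$-shuffle $v$.

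A *$(p,q)$-clan* $\gamma$ is a partial matching of the points $1,\dots,n$ by arcs, with a sign on each unmatched point, such that $\#(+)-\#(-)=p-q$. Arcs $\{i,k\}$ and $\{j,l\}$ *cross* if $i<j<k<l$. Let $m(i)$ be the mate of $i$, with $m(i)=i$ if $i$ carries a sign. Define $s_i\cdot\gamma$ as follows.

- If $i$ and $i+1$ carry opposite signs, replace these signs by an arc.
- If $i$ and $i+1$ do not both carry signs, and $m(i)<m(i+1)$, interchange the two points. Each takes its sign or its end of an arc with it.
- Otherwise leave $\gamma$ unchanged.

For a reduced word $w=s_{i_1}\cdots s_{i_k}$, put $w\cdot\gamma=s_{i_1}\cdot(\cdots(s_{i_k}\cdot\gamma))$. This is the usual monoid action on clans. It does not depend on the reduced word [RS], as we check directly in the appendix.

The *word* of a clan has $L$ at each left end of an arc, $R$ at each right end, and the given sign at every other point. A noncrossing clan is recovered from its word by matching $L$'s and $R$'s as parentheses. Let $\gamma_0$ be the noncrossing clan with word $L^q\,{+}^{p-q}\,R^q$ if $p\ge q$, and $L^p\,{-}^{q-p}\,R^p$ if $p<q$.

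We identify the four letters with pairs of bits:
$$L=(0,0),\qquad +=(1,0),\qquad -=(0,1),\qquad R=(1,1).$$
A word is then a pair $(a,b)$ of binary sequences, with $i$th letter $(a_i,b_i)$. The word of $(u,v)$ is defined by
$$a_i=1\iff u(i)>q,\qquad\qquad b_i=1\iff v(i)>p. \tag{1}$$

Suppose $v\le w_0u$. The rank criterion for Bruhat order gives
$$\#\{i\le k: v(i)\le p\}\ \ge\ \#\{i\le k: u(i)>q\}$$
for all $k$, with equality for $k=n$. That is, each prefix of the word has at least as many $L$'s as $R$'s, and the totals agree. So (1) is the word of a unique noncrossing $(p,q)$-clan. This is Wyser's clan $\gamma(u,v)$.

**Theorem 1** (Wyser; the main theorem of [W1], and [W2, Theorem 3.10]). *Let $p+q=n$, and let $(u,v)$ be a $(p,q)$-pair with $v\le w_0u$. For every $w\in S_n$,*
$$c_{u,v}^w=\begin{cases}1&\text{if }\ell(w)=\ell(u)+\ell(v)\text{ and }w\cdot\gamma(u,v)=\gamma_0,\\[2pt] 0&\text{otherwise.}\end{cases}$$

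### 1.2. Previous proofs

In [W1], Wyser shows that a Richardson variety of class $\sigma_u\sigma_v$ is the closure of a $GL_p\times GL_q$-orbit, and then applies a formula of Brion. In [W2], following comments of Manivel, he shortens the first step by observing that this variety is irreducible and stable under $GL_p\times GL_q$. That is the simplest earlier proof I know. It uses:

- the classification of the orbits by clans, with their rank conditions, dimensions and weak order [MO, Y];
- a containment and a dimension count, to identify the dense orbit of the Richardson variety;
- the degrees of the projections of orbit closures along $\mathbb P^1$-fibrations [RS];
- Brion's Schubert expansion of a spherical orbit closure [B].

Can, Joyce and Wyser [CJW] describe explicitly the permutations $w$ that occur. Pechenik and Weigandt [PW] extend the rule to any two inverse Grassmannian permutations, by reducing to Theorem 1. Chen, Fan, Xiong and Yao [CFXY] prove an equivariant extension. They recover the non-equivariant rule by applying Brion's formula to another spherical subgroup.

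### 1.3. What is new

We prove Theorem 1 in full with none of the four ingredients above. In particular, we bypass the identification of Richardson varieties with orbit closures. Our only input from Schubert calculus is the textbook action of divided differences on the Schubert basis.

The new step is Lemma 2, an elementary statement about sorting three sequences. It also shows that descent-cycling alone computes $c_{u,v}^w$ for any two inverse Grassmannian permutations (Corollary 4), which to my knowledge is new.

The moves and Lemma 3 are due to Knutson [K]. So is the strategy of proving a rule by checking that it is invariant under the moves, which he applied to Monk's rule. The step that carries an extreme entry of $w$ to one end was suggested by the recursion in [CJW].

## 2. The sorting lemma

For any sequence $z$, let $\ell(z)$ be its number of inversions, that is, of pairs $i<j$ with $z_i>z_j$. We say that $z$ *descends at $i$* if $z_i>z_{i+1}$.

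An *array* $X=(a,b,w)$ has three rows of length $n$. The rows $a$ and $b$ are binary, and $w$ consists of distinct integers. The *excess* of $X$ is
$$e(X)=\ell(w)-\ell(a)-\ell(b).$$
The array is *sorted* if no row has an inversion.

Suppose that $w$ descends at $i$.

- If neither $a$ nor $b$ descends at $i$, we call $X$ *null* (at $i$).
- If exactly one of $a,b$ descends at $i$, we may swap the entries in positions $i,i+1$ both in that row and in $w$. This is a *down move*, and its inverse is an *up move*.

Two arrays are *equivalent* if a sequence of moves connects them. Moves preserve the excess.

**Lemma 2.** *Suppose that $e(X)\ge0$ and that $X$ is not equivalent to a null array. Then $X$ is equivalent to a sorted array. In particular, $e(X)=0$.*

*Proof.* We use induction on $n$. The case $n=1$ is trivial.

Reversing the order of the columns and replacing the rows by $1-a,\ 1-b,\ -w$ preserves inversion numbers, moves and nullity. So we may assume that $a$ and $b$ together contain at least $n$ zeros.

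For $Y$ equivalent to $X$, let $Y'$ be $Y$ with its first column deleted. Moves on $Y'$ are also moves on $Y$, so $Y'$ is not equivalent to a null array. Thus the induction hypothesis applies to $Y'$ whenever $e(Y')\ge0$.

*Step 1.* Choose $Y=(a,b,w)$ equivalent to $X$ with $\ell(w)$ maximal. We claim that no column $j$ has $a_j=b_j=1$. Otherwise, consider the first such column.

If $j=1$, deleting this column removes at least $n$ inversions from $a$ and $b$, one for each zero. It removes at most $n-1$ inversions from $w$. So $e(Y')>0$, contrary to the induction hypothesis.

If $j>1$, neither $a$ nor $b$ descends at $j-1$. Since $Y$ is not null, neither does $w$. By the choice of $j$, one of $a,b$ reads $01$ in columns $j-1,j$. So an up move is available, contrary to maximality.

*Step 2.* Starting from $Y$, carry the smallest entry of $w$ leftwards to the first column by down moves. To see that this is possible, suppose the entry is in column $i+1$. Then $w$ descends at $i$. At least one of $a,b$ descends at $i$, because the array is not null. They do not both descend, because column $i$ has not yet been touched, and so $a_i=0$ or $b_i=0$ by Step 1.

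Call the resulting array $Z$. Its first column contributes no inversion to $w$, so $e(Z')\ge e(Z)\ge0$. By induction, we can sort $Z'$ by moves. The whole row $w$ is then increasing, and $e\ge0$ forces $\ell(a)=\ell(b)=0$. $\square$

## 3. Moves preserve structure constants

In this section $p,q\in\{0,\dots,n\}$ are arbitrary. Formula (1) is a bijection between $q$-shuffles $u$ and binary sequences $a$ with $q$ zeros. The sequences $u$ and $a$ have the same inversions. If they descend at $i$, then swapping $a_i$ and $a_{i+1}$ replaces $u$ by $us_i$. The same holds for $v$ and $b$.

So a triple $(u,v,w)$, with $u$ a $q$-shuffle, $v$ a $p$-shuffle and $w\in S_n$, is encoded by an array of excess $\ell(w)-\ell(u)-\ell(v)$. Every equivalent array encodes another such triple.

**Lemma 3** (Knutson [K]). *Moves preserve $c_{u,v}^w$, and $c_{u,v}^w=0$ for a null array.*

*Proof.* The divided differences $\partial_if=(f-s_if)/(x_i-x_{i+1})$ act on $H^*(Fl(\mathbb C^n))$ and satisfy $\partial_i(fg)=(\partial_if)g+(s_if)(\partial_ig)$. By [BGG] (see also [F, Chapter 10]),
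$$\partial_i\sigma_y=\begin{cases}\sigma_{ys_i}&\text{if $y$ descends at $i$,}\\ 0&\text{otherwise.}\end{cases}$$

Suppose that $w$ descends at $i$ and that one of $u,v$, say $v$, does not. Then
$$\partial_i(\sigma_u\sigma_v)=(\partial_i\sigma_u)\,\sigma_v.$$
The coefficient of $\sigma_{ws_i}$ on the left is $c_{u,v}^w$. On the right it is $c_{us_i,v}^{ws_i}$ if $u$ descends at $i$, and $0$ otherwise. $\square$

The sorted array encodes $u=v=w=\mathrm{id}$, whose structure constant is $1$. Lemmas 2 and 3 therefore give the following.

**Corollary 4.** *Let $u,v\in S_n$ be any two inverse Grassmannian permutations, and let $\ell(w)=\ell(u)+\ell(v)$. Either the array of $(u,v,w)$ is equivalent to a sorted array and $c_{u,v}^w=1$, or it is equivalent to a null array and $c_{u,v}^w=0$.*

In particular these products are multiplicity-free, as was first shown in this generality in [PW].

## 4. Proof of Theorem 1

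Let $p+q=n$ again. The following table is read off from the definition of $s_i\cdot\gamma$. It covers all sixteen pairs of letters in positions $i,i+1$ of an arbitrary clan. For the last column, note that interchanging adjacent ends of two arcs affects only whether those two arcs cross.

| Letters at $i,i+1$ | Rows among $a,b$ descending at $i$ | Effect of $s_i$ |
|---|---|---|
| ${\pm}L,\ R{\pm},\ {+}{-},\ {-}{+}$ | exactly one | The letters become $L{\pm},\ {\pm}R,\ LR,\ LR$ respectively. Crossings are unchanged. |
| $L{\pm},\ {\pm}R,\ {+}{+},\ {-}{-},\ LR$ | neither | None. |
| $LL,\ RR$ | neither | If the two arcs cross, they become nested. Otherwise none. |
| $RL$ | both | The letters become $LR$. One crossing is created. |

For a clan $\gamma$ with word $(a,b)$, put
$$h(\gamma)=\ell(a)+\ell(b)+\#\{\text{crossings of }\gamma\}.$$
Then $h(\gamma_0)=0$, and the table shows that
$$h(s_i\cdot\gamma)\ge h(\gamma)-1. \tag{2}$$

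Now take $u,v,w$ as in the theorem. If $\ell(w)\ne\ell(u)+\ell(v)$, then $c_{u,v}^w=0$ by degree. So assume that the excess is $0$, and write $\gamma=\gamma(u,v)$.

**Moves preserve the clan $w\cdot\gamma$.** A move changes the word as in the first row of the table, read forwards or backwards. It either leaves the sequence of parentheses unchanged, or inserts or deletes an adjacent pair $LR$. So the new word again belongs to a noncrossing $(p,q)$-clan, and we may regard every equivalent array as a pair consisting of such a clan and a permutation.

By the same row, a down move at $i$ takes $(\gamma,w)$ to $(s_i\cdot\gamma,\ ws_i)$. Since $w$ descends at $i$, it has a reduced word ending in $s_i$. Hence
$$w\cdot\gamma=(ws_i)\cdot(s_i\cdot\gamma), \tag{3}$$
as required.

Moves also preserve $c_{u,v}^w$, by Lemma 3. So by Lemma 2 it suffices to check the rule when the array is sorted or null.

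**The sorted case.** Here $u=v=w=\mathrm{id}$ and $\gamma=\gamma_0$. Thus $c_{u,v}^w=1$ and $w\cdot\gamma=\gamma_0$.

**The null case.** Suppose the array is null at $i$. Then $c_{u,v}^w=0$ by Lemma 3. Since $\gamma$ has no crossings, the two middle rows of the table give $s_i\cdot\gamma=\gamma$. For the same reason, $h(\gamma)=\ell(u)+\ell(v)=\ell(w)$. As $w$ descends at $i$, equation (3) holds, and (2) gives
$$h(w\cdot\gamma)=h\big((ws_i)\cdot\gamma\big)\ \ge\ h(\gamma)-\ell(ws_i)=1.$$
Therefore $w\cdot\gamma\ne\gamma_0$. This proves Theorem 1. $\square$

**Example.** Take $p=q=2$, $u=v=1324$ and $w=1423$. The word is $LRLR$. The array is not null and admits no down move, so up moves are needed. One up move followed by three down moves gives
$$(LRLR,\,1423)\to(LR{+}{-},\,1432)\to(L{+}R{-},\,1342)\to(L{+}{-}R,\,1324)\to(LLRR,\,1234).$$
Hence $c_{1324,1324}^{1423}=1$.

## Appendix. The action on clans is well defined

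The statement of Theorem 1 presupposes that $w\cdot\gamma$ does not depend on the reduced word for $w$. This is usually deduced from the geometry of orbits. To keep the paper independent of that theory, we verify the braid relations directly.

**Commutation.** Let $|i-j|\ge2$. If two arcs join $\{i,i+1\}$ to $\{j,j+1\}$, then each of $s_i,s_j$ makes these arcs nested, or leaves them so. Both composites do the same.

Otherwise, $s_j$ changes neither the signs at $i,i+1$ nor the relative order of $m(i)$ and $m(i+1)$. The same holds with $i$ and $j$ exchanged. So each operator performs the same operation whichever acts first. These operations commute, since they take place at disjoint pairs of positions.

**The relation $sts=tst$, for $s=s_i$ and $t=s_{i+1}$.** Consider the window $\{i,i+1,i+2\}$.

First suppose that the window contains neither a whole arc nor two opposite signs. Label each sign in it by $i$, and each end of an arc by the position of its mate. Each of $s,t$ interchanges its two points exactly when their labels increase. So both $sts$ and $tst$ sort the three labels into weakly decreasing order. Points with equal labels carry equal signs, so the two results agree.

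Otherwise, the window consists of an arc (written $11$) or two opposite signs, together with a third point $x$. The rules are symmetric under left-right reflection and under exchanging $+$ with $-$. So we may assume that $x$ is either the left end of an arc leaving the window, or a $+$. Up to these symmetries, all nontrivial actions in the first case are
$$
{+}{-}x\xrightarrow{\,s\,}11x\xrightarrow{\,t\,}1x1\xrightarrow{\,s\,}x11,
\qquad
{+}{-}x\xrightarrow{\,t\,}{+}x{-}\xrightarrow{\,s\,}x{+}{-}\xrightarrow{\,t\,}x11.
$$
In the second case they are
$$
\{{-}{+}{+},\ {+}{-}{+}\}\xrightarrow{\,s\,}11{+}\xrightarrow{\,t\,}1{+}1,
\qquad
\{{+}{+}{-},\ {+}{-}{+}\}\xrightarrow{\,t\,}{+}11\xrightarrow{\,s\,}1{+}1.
$$
From every window shown, both $sts$ and $tst$ lead to $x11$ in the first case and to $1{+}1$ in the second. $\square$
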